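\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{parskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GL}{{\rm GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Bounded verbal width for virtually soluble groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word $w$ has finite width in a group $G$, if all elements of the verbal subgroup $w(G)$ are products of a bounded number of values of $w$ and their inverses. Roman'kov proved that every word has finite width in a polycyclic group. Segal extended this to virtually soluble minimax groups and left open the case of soluble groups of finite rank. In this paper, we will show that every word has finite width in every virtually soluble group of finite rank. In fact, the width has an upper bound that depends only on the word and the rank, and this bound holds for all groups of that rank whose finitely generated subgroups are virtually soluble.
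\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Verbal subgroups of soluble groups tend to be generated quickly by word values once the group satisfies a strong enough finiteness condition, and a series of results bears this out. Call a group $G$ \textit{verbally elliptic}, if for each word $w$ there is a bound on the number of values of $w$ and their inverses needed to express an element of $w(G)$. The least such bound is the \textit{width} of $w$ in $G$. Stroud \cite{Stroud} proved that finitely generated abelian-by-nilpotent groups are verbally elliptic, and Roman'kov \cite{Romankov} proved the same for polycyclic groups. He also showed that finite generation of a soluble group is not enough. In this paper, we will show that finite (Pr\"ufer) rank is enough. The closest earlier result is due to Segal:

\begin{theorem}\cite[Chapter~2]{Segal}
\label{segal_thm}
Every virtually soluble minimax group is verbally elliptic. In particular, every finitely generated, virtually nilpotent group is verbally elliptic.
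\end{theorem}

Here a soluble group is minimax, if it has a finite subnormal series whose factors are cyclic or quasicyclic. Such groups have finite rank, and whether Theorem~\ref{segal_thm} extends to all soluble groups of finite rank is one of the problems left open in \cite{Segal}. There is a parallel result for profinite groups: Jaikin-Zapirain \cite{Jaikin} proved that compact $p$-adic analytic groups, and so pro-$p$ groups of finite rank, are verbally elliptic.

However, both theorems treat one group at a time, and in both only finitely many primes play a special role. A soluble group of finite rank can have torsion and divisibility at every prime. Its finitely generated subgroups are minimax, so Theorem~\ref{segal_thm} applies to each of them, but this is of no use without a bound common to all of them. We will prove such a bound:

\begin{theorem}\label{main_thm}
For each word $w$ and each $r\in\N$, there is a constant $f(w,r)\in\N$ with the following property. If $G$ is a group of rank at most $r$ all of whose finitely generated subgroups are virtually soluble, then $w$ has width at most $f(w,r)$ in $G$.
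\end{theorem}

Note that the bound depends neither on derived lengths, nor on the indices of soluble subgroups, nor on the primes involved in $G$. So Theorem~\ref{main_thm} says more than Theorem~\ref{segal_thm} even for polycyclic groups.

The proof has two main parts. First, a compactness argument turns the structure theory of linear groups satisfying a law into a statement about finitely many word values. This reduces the problem to quotients of a single finitely generated group $F/\gamma_{c+1}(R)$, where $F$ is free and $F/R$ is virtually abelian. That group usually has infinite rank and need not be verbally elliptic. But we will show that, apart from a piece visible in a virtually nilpotent quotient, its verbal subgroups are generated by finitely many polynomial families of elements. In a quotient of bounded rank, such families generate at a bounded speed.

As a consequence, we obtain:

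\begin{corollary}\label{main_cor}
The word $w$ has width at most $f(w,r)$ in every group of rank at most $r$ that is virtually soluble, locally soluble, locally finite, linear or residually finite. In particular, every virtually soluble group of finite rank is verbally elliptic.
\end{corollary}

The paper is organized as follows. Section~\ref{sec_basic} fixes notation and collects standard facts. In Section~\ref{sec_main}, we state three technical theorems and deduce Theorem~\ref{main_thm} from them. The first two are proven in Section~\ref{sec_compactness}. The third one is proven in Section~\ref{sec_endo} by studying how endomorphisms of $F$ act on the lower central factors of $R$.

\section{Basic definitions and notions}
\label{sec_basic}

We write $a^b:=b^{-1}ab$ and $[a,b]:=a^{-1}a^b$. For subgroups $X$ and $H$ of a group, $H'$ is the derived subgroup, $\gamma_j(H)$ is the $j$-th term of the lower central series and $[X,{}_nH]:=[X,H,\dots,H]$ with $n$ copies of $H$. We start with the norms to be studied:

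\begin{definition}
Let $w$ be a word in $k$ variables and let $G$ be a group.
\begin{enumerate}
\item The elements $w(g_1,\dots,g_k)$ with $g_i\in G$ are called \textit{$w$-values} and $w(G)$ is the subgroup they generate.
\item For $L\in\N_0$, the set of products of at most $L$ elements of $G$ that are $w$-values or inverses of $w$-values is denoted by $B_w(L)$. For $g\in w(G)$, we set $\|g\|_w:=\min\{L\mid g\in B_w(L)\}$.
\item The \textit{width} of $w$ in $G$ is $\sup\{\|g\|_w\mid g\in w(G)\}$.
\item The group $G$ has \textit{rank at most $r$}, if each of its finitely generated subgroups can be generated by $r$ elements.
\end{enumerate}
\end{definition}

\begin{remark}\label{extension}
The norm $\|\cdot\|_w$ is conjugation invariant and is not increased by homomorphisms. In particular, $\|[x,u]\|_w\leq 2\|u\|_w$ holds for $u\in w(G)$ and $x\in G$. Further, if $K\subset B_w(L)$ is a normal subgroup of $G$ and $w$ has width at most $L'$ in $G/K$, then $w$ has width at most $L+L'$ in $G$.
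\end{remark}

From now on, we fix a non-trivial word $w$ and an integer $r\geq 2$, which is no loss of generality. The finitely generated groups we consider are all quotients of one free group:

\begin{definition}
Let $F$ be the free group with basis $x_1,\dots,x_r$. For $e\in\N$, let $F(e)$ be the intersection of all subgroups of $F$ of index at most $e$ and set $R(e):=F(e)'$.
\end{definition}

So $F(e)$ is normal of finite index in $F$, and $F(e)$ and $R(e)$ decrease as $e$ grows. If $\pi:F\to G$ is an epimorphism, then $\pi(F(e))$ is contained in every subgroup of $G$ of index at most $e$.

Next, we need a variant of a well-known fact about nilpotent groups, compare \cite[Chapter~1]{Segal}:

\begin{lemma}\label{nilpotent_comm}
Let $K$ be a nilpotent group, $X$ a normal subgroup of $K$ and $u_1,\dots,u_s\in K$ elements with $K=\langle u_1,\dots,u_s\rangle K'C_K(X)$. Then each $g\in[X,K]$ has the form $[z_1,u_1]\cdots[z_s,u_s]$ with $z_1,\dots,z_s\in X$.
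\end{lemma}

\begin{proof}
Set $X_0:=X$ and $X_i:=[X_{i-1},K]$. For $i\geq 1$, the group $X_i/X_{i+1}$ is central in $K/X_{i+1}$. So the commutator map $X_{i-1}\times K\to X_i/X_{i+1}$ is a homomorphism in each variable, and it is trivial on $X_{i-1}\times K'C_K(X)$. Hence each element of $X_i$ is congruent modulo $X_{i+1}$ to a product $\prod_l[y_l,u_l]$ with $y_l\in X_{i-1}$.

Assume that $g\equiv\prod_l[z_l,u_l]$ modulo $X_i$, which is true for $i=1$ with $z_l=1$. Choose $y_l\in X_{i-1}$ with $g\equiv\prod_l[z_l,u_l]\cdot\prod_l[y_l,u_l]$ modulo $X_{i+1}$. The identity $[yz,u]=[y,u]^z[z,u]$ then gives $g\equiv\prod_l[y_lz_l,u_l]$ modulo $X_{i+1}$. As $X_i=1$ for large $i$, we are done by induction.
\end{proof}

The structure of the groups in question is described by the following lemma:

\begin{lemma}\label{series}
Let $G$ be a finitely generated, virtually soluble group of rank at most $r$.
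\begin{enumerate}
\item Each normal subgroup $H$ of $G$ has a finite series of normal subgroups of $G$ whose factors are finite, torsion-free abelian or divisible abelian $p$-groups. The endomorphism ring of each infinite factor embeds into a matrix ring of degree at most $r$ over a field of characteristic $0$.
\item If $N$ is a nilpotent subgroup of $G$, then $\gamma_{3r}(N)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Robinson, finitely generated soluble groups of finite rank are minimax, see \cite[Chapter~5]{LR}. For the first claim, intersect $H$ with a soluble normal subgroup of finite index in $G$ and take the derived series of the intersection. Each factor is an abelian minimax group, so its torsion subgroup is the direct sum of a finite group and finitely many quasicyclic groups. Refining by characteristic subgroups gives the series. The endomorphism ring of an infinite factor embeds into $M_s(\Q)$ or $M_s(\Z_p)$ for some $s\leq r$.

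For the second claim, let $T$ be the torsion subgroup of $N$. A maximal abelian normal subgroup $A$ of $N/T$ is its own centralizer, and $N/T$ acts unipotently on $A\otimes\Q$, which has dimension at most $r$. So $\gamma_r(N/T)\subset A$ and $[A,{}_rN/T]=1$, and hence $\gamma_{2r}(N)\subset T$. The group $T$ is a periodic minimax group, so it is a finite extension of a direct sum of finitely many quasicyclic groups, at most $r$ of them for each prime $p$. Thus at most $r$ of the periodic groups $\Gamma_i:=\gamma_i(N)/\gamma_{i+1}(N)$ with $i\geq 2r$ have an infinite $p$-component. But $\Gamma_{i+1}$ is a quotient of $\Gamma_i\otimes N/N'$. So if the $p$-component of $\Gamma_i$ is finite, then that of $\Gamma_{i+1}$ has finite exponent and is finite too. Hence $\Gamma_i$ is finite for all $i\geq 3r$.
\end{proof}

Last, we recall three classical results about linear groups. The first two can be found in \cite[Chapters~3 and~10]{Wehrfritz} and the third one follows from \cite{Tits}.

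\begin{theorem}\label{linear_facts}
There is a constant $\mu=\mu(r)$ such that the following holds for each algebraically closed field $k$ and each subgroup $\Gamma$ of $\GL_s(k)$ with $s\leq r$.
\begin{enumerate}
\item If $\Gamma$ is soluble, then it has a triangularizable subgroup of index at most $\mu$.
\item If $\Gamma$ is virtually soluble and $k$ has characteristic $0$, then $\Gamma$ has a soluble subgroup of index at most $\mu$.
\item If $\Gamma$ is finitely generated and has no non-abelian free subgroup, then it is virtually soluble.
\end{enumerate}
\end{theorem}

\section{The proof of Theorem~\ref{main_thm}}
\label{sec_main}

The proof proceeds by factoring out normal subgroups on which $\|\cdot\|_w$ is bounded, until the remaining group has a shape determined by $w$ and $r$ alone. The first step bounds the index of a soluble subgroup:

\begin{theorem}\label{technical_thm1}
There are $m,L_1\in\N$ depending only on $w$ and $r$ with the following property. Each finitely generated, virtually soluble group $G$ of rank at most $r$ has a normal subgroup $P\subset B_w(L_1)$ such that $G/P$ has a soluble normal subgroup of index at most $m$.
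\end{theorem}

The second step bounds a nilpotency class:

\begin{theorem}\label{technical_thm2}
For each $m\in\N$, there are $e,c,L_2\in\N$ depending only on $w,r$ and $m$ with the following property. Let $\pi:F\to G$ be an epimorphism onto a group of rank at most $r$ that has a soluble normal subgroup of index at most $m$. Then
\begin{equation*}
\pi\bigl(\gamma_{c+1}(R(e))\bigr)\subset B_w(L_2).
\end{equation*}
\end{theorem}

Both theorems will be proven in the next section. The groups that remain are covered by the following theorem, whose proof takes up Section~\ref{sec_endo}:

\begin{theorem}\label{technical_thm3}
For all $e,c\in\N$, there is an $L_3\in\N$ depending only on $w,r,e$ and $c$ with the following property. If $G$ is a quotient of $F/\gamma_{c+1}(R(e))$ of rank at most $r$, then $w$ has width at most $L_3$ in $G$.
\end{theorem}

Granting these results, we can prove Theorem~\ref{main_thm}:

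\begin{proof}
Take $m$ and $L_1$ from Theorem~\ref{technical_thm1}, then $e,c$ and $L_2$ from Theorem~\ref{technical_thm2} and finally $L_3$ from Theorem~\ref{technical_thm3}. All of them depend only on $w$ and $r$. Set $f(w,r):=L_1+L_2+L_3$.

Each element of $w(G)$ lies in $w(H)$ for a finitely generated subgroup $H$ of $G$. So we may assume that $G$ is finitely generated, and hence that it is virtually soluble and generated by $r$ elements. Let $P$ be as in Theorem~\ref{technical_thm1} and choose an epimorphism $\pi:F\to G/P$. By Theorem~\ref{technical_thm2}, the normal subgroup $\pi(\gamma_{c+1}(R(e)))$ of $G/P$ is contained in $B_w(L_2)$. By Theorem~\ref{technical_thm3}, the word $w$ has width at most $L_3$ in the corresponding quotient of $G/P$. Applying Remark~\ref{extension} twice finishes the proof.
\end{proof}

Next, we deduce Corollary~\ref{main_cor}:

\begin{proof}
We only have to check that the finitely generated subgroups are virtually soluble, which is clear in the first three cases. A group of finite rank has no non-abelian free subgroup, so the linear case follows from Theorem~\ref{linear_facts}(3). Finitely generated, residually finite groups of finite rank are virtually soluble by a theorem of Lubotzky and Mann \cite{LM}.
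\end{proof}

\begin{remark}
In the proof of Theorem~\ref{main_thm}, the classification of finite simple groups enters only through Theorem~\ref{technical_thm1}. For a single virtually soluble group, that step can be skipped by letting $m$ be the index of a soluble normal subgroup. So the verbal ellipticity of virtually soluble groups of finite rank does not depend on the classification.
\end{remark}

\section{Perfect subgroups, compactness arguments and the proofs of Theorem~\ref{technical_thm1} and Theorem~\ref{technical_thm2}}
\label{sec_compactness}

For Theorem~\ref{technical_thm1}, we need the following results on finite groups. For a finite group $P$, let $P_0$ denote the intersection of all normal subgroups of $P$ with almost simple quotient.

\begin{theorem}\label{finite_facts}
\hfill
\begin{enumerate}
\item {\rm (Jones \cite{Jones})} Only finitely many non-abelian finite simple groups satisfy the law $w$.
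\item {\rm (Liebeck and Shalev \cite{LS})} There is a $b=b(w)$ such that in each non-abelian finite simple group not satisfying the law $w$, every element is a product of $b$ values of $w$.
\item {\rm (Nikolov and Segal \cite{NS})} Let $P$ be a finite group generated by $r$ elements. Then each element of $P'$ is a product of a number of commutators bounded in terms of $r$. If further $Y\subset P$ is symmetric with $P_0\langle Y\rangle=P'\langle Y\rangle=P$, then each element of $[P_0,P]$ is a product of commutators $[x,y]$ with $x\in P_0$ and $y\in Y$, whose number is bounded in terms of $r$ and $|Y|$.
\end{enumerate}
\end{theorem}

With these, we can prove Theorem~\ref{technical_thm1}:

\begin{proof}
Using Theorem~\ref{finite_facts}(1), choose $e\geq\mu(r)$ such that $|{\rm Aut}(S^t)|\leq e$ for all $t\leq r$ and all non-abelian finite simple groups $S$ satisfying the law $w$. Set $m:=|F:F(e)|$. Let $G_1$ be the image of $F(e)$ under an epimorphism $F\to G$. As $G_1$ is virtually soluble, its soluble quotients have bounded derived length. So its derived series ends in a perfect subgroup $P$. This subgroup is normal in $G$, and $G_1/P$ is a soluble normal subgroup of $G/P$ of index at most $m$. It remains to bound $\|\cdot\|_w$ on $P$.

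First, we show that $P$ is finite. Take a series of $P$ as in Lemma~\ref{series}(1). By Theorem~\ref{linear_facts}(2), the group $G_1$ acts on each infinite factor as a soluble group, so $P$ centralizes each infinite factor. A perfect group whose center has finite index is finite by Schur's theorem. Descending along the series, we see that all the corresponding quotients of $P$ are finite, and so is $P$.

Second, no simple quotient $S$ of $P$ satisfies the law $w$. Indeed, $G$ has a chief factor $S^t$ inside $P$, and $t\leq r$ holds because $G$ has rank at most $r$. If $S$ satisfied $w$, then the centralizer of this factor would have index at most $e$ in $G$. It would therefore contain $G_1\supset P$, which is impossible as $S$ is not abelian.

The almost simple quotients of the perfect group $P$ are simple, because outer automorphism groups of finite simple groups are soluble. So $P/P_0$ is a direct product of simple groups not satisfying $w$. Applying Theorem~\ref{finite_facts}(2) in each coordinate, we see that each coset of $P_0$ in $P$ meets $B_w(b)$. Choose a symmetric set $Y\subset P\cap B_w(b)$ of at most $2r$ elements generating $P$ modulo $P_0$. As $P'=P$, Theorem~\ref{finite_facts}(3) bounds $\|\cdot\|_w$ on $[P_0,P]$ in terms of $w$ and $r$. Finally, each element of $P$ is a product of boundedly many commutators, and each commutator is congruent modulo $[P_0,P]$ to some $[x,y]$ with $y\in B_w(b)$. This finishes the proof.
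\end{proof}

We now turn to Theorem~\ref{technical_thm2}. The point is to replace a law by finitely many of its instances, and we do this first for linear groups:

\begin{lemma}\label{compactness}
Let $v$ be a non-trivial word. Then there are a finite set $S$ of $v$-values in $F$ and an $e\in\N$ with the following property. If $k$ is an algebraically closed field, $s\leq r$ and $\rho:F\to\GL_s(k)$ is a homomorphism with $S\subset\ker\rho$, then $\rho(F(e))$ is triangularizable.
\end{lemma}

\begin{proof}
It suffices to treat each $s$ separately. Enumerate the $v$-values in $F$ and assume that the claim fails. Then for each $i\in\N$, there is a representation $\rho_i:F\to\GL_s(k_i)$ over an algebraically closed field that kills the first $i$ values and for which $\rho_i(F(i))$ is not triangularizable. Let $\rho:F\to\GL_s(k)$ be the ultraproduct of the $\rho_i$ with respect to a non-principal ultrafilter.

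The field $k$ is algebraically closed and $\rho(F)$ satisfies the law $v$. So by Theorem~\ref{linear_facts}(3) and (1), the group $\rho(F(e))$ is triangularizable for some $e$. As $F(e)$ is finitely generated, this is a first order statement about the entries of the matrices $\rho(x_1),\dots,\rho(x_r)$. Hence $\rho_i(F(e))$ is triangularizable for some $i\geq e$. But $F(i)\subset F(e)$, a contradiction.
\end{proof}

To pass from fields to finite abelian groups of arbitrary exponent, we use rings with a polynomial identity, see \cite[Chapter~6]{Rowen}. The ring $M_r(\Z)$ satisfies the standard identity of degree $2r$ (Amitsur and Levitzki). A primitive ring satisfying this identity is a central simple algebra of degree at most $r$ (Kaplansky). And the Jacobson radical of a finitely generated ring satisfying it is nilpotent (Razmyslov, Kemer and Braun \cite{Braun}).

\begin{proposition}\label{uniform_action}
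Let $v,S$ and $e$ be as in Lemma~\ref{compactness}. Then there is an $n\in\N$ such that $[A,{}_nR(e)]=1$ holds whenever $F$ acts on a finite abelian group $A$ of rank at most $r$ with $S$ acting trivially.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the quotient of $\Z F$ by the ideal generated by the elements $g-1$ for $g\in S$ and by all values of the standard polynomial of degree $2r$. A primitive quotient of $\mathcal A$ embeds, by extension of scalars, into a matrix ring $M_s(k)$ with $k$ algebraically closed and $s\leq r$, and the image of $F$ spans $M_s(k)$. So the resulting representation $\rho$ of $F$ is irreducible. By Lemma~\ref{compactness}, the normal subgroup $R(e)=F(e)'$ fixes a non-zero vector, and hence $\rho(R(e))=1$. Thus $g-1$ lies in the Jacobson radical $\mathcal J$ of $\mathcal A$ for each $g\in R(e)$. Choose $n$ with $\mathcal J^n=0$.

Now $A$ is a quotient of $\Z^r$, so ${\rm End}(A)$ is a quotient of a subring of $M_r(\Z)$ and satisfies the standard identity of degree $2r$. Hence $A$ is an $\mathcal A$-module and the claim follows.
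\end{proof}

We finish this section by proving Theorem~\ref{technical_thm2}:

\begin{proof}
First, we choose the constants. Set $e_0:=m\mu(r)$ and $q:=|F:F(e_0)|$. Consider the non-trivial word $v:=[w^q,z^q]$, where $z$ is a new variable. Each $v$-value in $F$ lies in $R(e_0)\cap B_w(2q)$. Let $S,e$ and $n$ be given by Lemma~\ref{compactness} and Proposition~\ref{uniform_action} for this $v$. Enlarging $e$, we may assume $e\geq e_0$. Set $j:=\max\{3r,n+1\}$ and $c:=j+2n-1$.

Now let $\pi:F\to G$ be given and let $H$ be a soluble normal subgroup of index at most $m$. We claim that $N_0:=\pi(R(e_0))$ is nilpotent. Take a series of $H$ as in Lemma~\ref{series}(1) and refine it so that its finite factors are elementary abelian. Each factor $A$ gives a linear representation of $G$ of degree at most $r$. By Theorem~\ref{linear_facts}(1), the image of $\pi(F(e_0))$ in it is triangularizable over the algebraic closure, and so $[A,{}_rN_0]=1$. As $N_0\subset H$, the claim follows. By Lemma~\ref{series}(2), the group $\gamma_j(N_0)$ is finite.

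Set $N:=\pi(R(e))$ and let $K$ be the normal closure of $\pi(S)$ in $G$. Both are contained in $N_0$. Write $\bar N:=NK/K$. Then $\gamma_j(\bar N)/\gamma_{2j}(\bar N)$ is a finite abelian group on which $S$ acts trivially. So Proposition~\ref{uniform_action} gives
\begin{equation*}
\gamma_{j+n}(\bar N)\subset\gamma_{2j}(\bar N)\subset\gamma_{j+n+1}(\bar N).
\end{equation*}
As $\bar N$ is nilpotent, this means that the finite normal subgroup $X:=\gamma_{j+n}(N)$ of $G$ is contained in $K$. Hence $X/[X,K]$ is also a finite abelian group on which $S$ acts trivially, and a second application of Proposition~\ref{uniform_action} yields
\begin{equation*}
\gamma_{c+1}(N)=[X,{}_nN]\subset[X,K].
\end{equation*}

It remains to bound $\|\cdot\|_w$ on $[X,K]$. The group $Y:=K/K'C_K(X)$ is finite abelian of rank at most $r$, and it is generated as an $F$-module by the image of $S$. Let $Y_i$ be the subgroup generated by the images of the elements $g^h$ with $g\in S$ and $h\in F$ of length at most $i$ in the basis of $F$. For a prime $p$, the images of the $Y_i$ form an ascending chain of subspaces of $Y/Y^p$, which has dimension at most $r$. If two consecutive subspaces agree, then they are $F$-invariant and hence equal to $Y/Y^p$. So $Y_rY^p=Y$ holds for every prime $p$, and therefore $Y_r=Y$.

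Thus Lemma~\ref{nilpotent_comm} applies to $X$ and $K$ with at most $|S|(2r+1)^r$ elements $u_l$, all of which lie in $B_w(2q)$. So $[X,K]\subset B_w(L_2)$ holds for $L_2:=4q|S|(2r+1)^r$.
\end{proof}

\section{Endomorphisms of free groups and the proof of Theorem~\ref{technical_thm3}}
\label{sec_endo}

Throughout this section, $e$ and $c$ are fixed and we write
\begin{equation*}
R:=R(e),\qquad R_j:=\gamma_j(R),\qquad D_n:=\gamma_n(F(e))\qquad\text{and}\qquad W:=w(F).
\end{equation*}
Note that $R_1=R=D_2$. Let $\Theta$ be the monoid of all endomorphisms $\theta$ of $F$ with $\theta(x_i)\in Rx_i$ for all $i$, or equivalently with $\theta(g)\in Rg$ for all $g\in F$. For $\theta\in\Theta$ and $g\in F$, set
\begin{equation*}
\Delta_\theta(g):=\theta(g)g^{-1}.
\end{equation*}
Each $\theta\in\Theta$ maps each of the groups $W,R_j$ and $D_n$ into itself. It acts trivially on $D_1/D_2$ and hence on every $D_n/D_{n+1}$, so
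\begin{equation}\label{depth}
\Delta_\theta(D_n)\subset D_{n+1}.
\end{equation}
The main step towards Theorem~\ref{technical_thm3} is the following statement about the free group:

\begin{proposition}\label{families}
There are a finite set $U\subset W\cap R$ and an $n\in\N$ such that $W\cap D_n\subset VR_{c+1}$, where $V$ is the normal closure in $R$ of $\{\Delta_\theta(u)\mid u\in U,\theta\in\Theta\}$.
\end{proposition}

We prove it in the first subsection. In the second one, we show that $\|\cdot\|_w$ is bounded on the image of $V$ in each of the groups in Theorem~\ref{technical_thm3}.

\begin{remark}
The idea of letting endomorphisms act as operators, in order to obtain a Noetherian module, is familiar from the finite basis theorems of Cohen \cite{Cohen} and Krasil'nikov \cite{Krasilnikov}. Here it is essential to use only the endomorphisms in $\Theta$, because the parameters $\theta(x_i)x_i^{-1}$ then range over a group that is nilpotent modulo $R_{c+1}$.
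\end{remark}

\subsection{The lower central factors of $R$}

Set $Q:=F/R$ and $A:=F(e)/R$. Then $A$ is a normal subgroup of finite index in $Q$ and is free abelian of some finite rank $d$. Let $M:=R/R_2$, regarded as a left $\Z Q$-module by conjugation. Let $C$ be the ring of elements of $\Z A$ fixed under conjugation by $Q$, and let $J$ be the ideal of elements of $C$ with augmentation $0$. So $C=\Z+J$ is central in $\Z Q$. Each $g\in A$ is a root of the monic polynomial
\begin{equation}\label{charpoly}
\prod_{h\in Q/A}(t-g^h)\in C[t],\quad\text{which is congruent to }(t-1)^{|Q/A|}\text{ modulo }J[t].
\end{equation}

We use the Magnus embedding, see \cite{Gruenberg}. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $(\Z Q)^r$. The Fox derivative is the map $D:F\to(\Z Q)^r$ with $D(x_i)=\epsilon_i$ and $D(gh)=D(g)+gD(h)$. It identifies $M$ with the kernel of the module homomorphism $\partial:(\Z Q)^r\to\Z Q$, $\epsilon_i\mapsto x_i-1$, whose image is the augmentation ideal.

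\begin{lemma}\label{scalars}
For each $a\in J$, there is a $\theta_a\in\Theta$ acting on $M$ as multiplication by $1+a$.
\end{lemma}

\begin{proof}
Choose $\alpha\in(\Z Q)^r$ with $\partial(\alpha)=a$ and set $\delta(y):=ay-\partial(y)\alpha$ for $y\in(\Z Q)^r$. As $a$ is central, $\delta$ is a module homomorphism with $\partial\circ\delta=0$. So it takes values in $M$, and its restriction to $M$ is multiplication by $a$. Choose $n_i\in R$ representing $\delta(\epsilon_i)$ and define $\theta_a(x_i):=n_ix_i$. For every $\theta\in\Theta$, we have
\begin{equation}\label{cocycle}
\Delta_\theta(gh)=\Delta_\theta(g)\cdot g\Delta_\theta(h)g^{-1}.
\end{equation}
So $g\mapsto\Delta_{\theta_a}(g)R_2$ is a derivation $F\to M$. It agrees with the derivation $\delta\circ D$ on the basis of $F$ and hence everywhere. Restricting to $R$ gives the claim.
\end{proof}

Now fix $j\geq 1$. Let $\Lambda:=(\Z A)^{\otimes j}=\Z[A^j]$, which is an integral domain, and let $\mathfrak m$ be its augmentation ideal. For $a\in\Z A$, write $a^{(i)}\in\Lambda$ for the copy of $a$ in the $i$-th factor. For $a\in J$, set
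\begin{equation*}
\sigma_a:=(1+a^{(1)})\cdots(1+a^{(j)}).
\end{equation*}
As $1+J$ is closed under multiplication, the additive span $\Sigma$ of the $\sigma_a$ is a subring of $\Lambda$. Let $\mathfrak s$ be the ideal of $\Sigma$ generated by all $\sigma_a-1$.

\begin{lemma}\label{noetherian}
\hfill
\begin{enumerate}
\item The ring $\Sigma$ is Noetherian and $\Lambda$ is a finitely generated $\Sigma$-module.
\item Some power of $\mathfrak m$ is contained in $\mathfrak s\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\Lambda$ is a finitely generated ring, the Artin--Tate lemma reduces the first claim to showing that $\Lambda$ is integral over $\Sigma$. So let $\mathcal O$ be a valuation ring of the fraction field of $\Lambda$ that contains $\Sigma$. We have to show $\Lambda\subset\mathcal O$.

Let $a\in J$. For a prime number $\ell$, set $\Phi_\ell(t):=1+t+\dots+t^{\ell-1}$. Then $\Phi_\ell(a)\in 1+J$ and so
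\begin{equation*}
\Phi_\ell(a^{(1)})\cdots\Phi_\ell(a^{(j)})\in\Sigma\subset\mathcal O.
\end{equation*}
If $a^{(i)}\notin\mathcal O$, then $\Phi_\ell(a^{(i)})$ has negative valuation. If $a^{(i)}\in\mathcal O$, then $\Phi_\ell(a^{(i)})$ is a unit of $\mathcal O$ for all but at most one $\ell$. This is because a root of $\Phi_\ell$ in the residue field either has order $\ell$, or is equal to $1$ with $\ell$ the characteristic. Taking $\ell$ large, we conclude that all $a^{(i)}$ lie in $\mathcal O$. By \eqref{charpoly}, the elements $g^{(i)}$ for $g\in A$ are then integral over $\mathcal O$ and so lie in $\mathcal O$. This proves the first claim.

For the second claim, recall that the finitely generated ring $\Lambda$ is a Noetherian Jacobson ring whose maximal ideals have finite index. So it suffices to show that each homomorphism $\chi$ from $\Lambda$ to a finite field with $\chi(\mathfrak s)=0$ satisfies $\chi(\mathfrak m)=0$. Write $\chi_i(a):=\chi(a^{(i)})$. Then $\prod_i(1+\chi_i(a))=1$ holds for all $a\in J$, so $-1\notin\chi_i(J)$. But $\chi_i(J)$ is an ideal of the finite field $\chi_i(C)$, and hence $\chi_i(J)=0$. Now \eqref{charpoly} gives $\chi_i(g)=1$ for all $g\in A$, as required.
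\end{proof}

Let $I$ be the augmentation ideal of $\Z R$. As $R$ is a free group, the theorems of Magnus and Witt \cite[Chapter~5]{MKS} give an isomorphism
\begin{equation*}
I^j/I^{j+1}\cong M^{\otimes j},\qquad(m_1-1)\cdots(m_j-1)\mapsto m_1R_2\otimes\dots\otimes m_jR_2,
\end{equation*}
and show that $y\mapsto y-1$ induces a homomorphism $R_j\to M^{\otimes j}$ with kernel $R_{j+1}$. Further, the Fox derivative with respect to a basis $y_1,\dots,y_d$ of $F(e)$ embeds the $\Z A$-module $M$ into $(\Z A)^d$. All these groups are torsion-free, so $M^{\otimes j}$ embeds into the free $\Lambda$-module of finite rank
\begin{equation*}
Y:=\bigl((\Z A)^d\bigr)^{\otimes j}.
\end{equation*}
Composing, we obtain a homomorphism $\kappa:R_j\to Y$ with kernel $R_{j+1}$. By Lemma~\ref{scalars}, it satisfies
\begin{equation}\label{equivariance}
\kappa(\theta_a(y))=\sigma_a\kappa(y)\quad\text{for all }a\in J\text{ and }y\in R_j.
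\end{equation}
The next lemma compares the filtration $(D_n)$ with the $\mathfrak m$-adic filtration of $Y$:

\begin{lemma}\label{comparison}
For $n\geq j$, one has $\kappa(R_j\cap D_n)\subset\mathfrak m^{n-j}Y$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the polynomial ring over $\Lambda$ in the variables $\xi_{l,i}$ with $1\leq l\leq d$ and $1\leq i\leq j$. Identify $Y$ with the $\Lambda$-span of the monomials $\xi_{l_1,1}\cdots\xi_{l_j,j}$. For $g\in F(e)$ with image $\bar g\in A$, set $\lambda_i(g):=\bar g^{(i+1)}\cdots\bar g^{(j)}$ for $0\leq i\leq j$, so that $\lambda_j=1$. Define $\rho:F(e)\to\GL_{j+1}(\Omega)$, with rows and columns indexed by $0,\dots,j$, as follows. The matrix $\rho(y_l)$ has the diagonal entries $\lambda_i(y_l)$, the entries $\xi_{l,i}\lambda_i(y_l)$ in the positions $(i-1,i)$ and zeros elsewhere.

Each $\rho(g)$ is upper triangular with diagonal entries $\lambda_i(g)$. Write its entry in position $(i-1,i)$ as $d_i(g)\lambda_i(g)$. Matrix multiplication gives
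\begin{equation*}
d_i(gh)=d_i(g)+\bar g^{(i)}d_i(h)\qquad\text{and}\qquad d_i(y_l)=\xi_{l,i}.
\end{equation*}
So $d_i$ is the Fox derivative of $F(e)$, placed in the $i$-th tensor factor. For $m\in R$, the matrix $\rho(m)-1$ is strictly upper triangular and has the entries $d_i(m)$ directly above the diagonal. Hence $\rho(I^{j+1})=0$, and the $(0,j)$-entry of $\rho((m_1-1)\cdots(m_j-1))$ is $d_1(m_1)\cdots d_j(m_j)$. Thus for $y\in R_j$, the $(0,j)$-entry of $\rho(y)-1$ is $\kappa(y)$.

If also $y\in D_n$, then $y-1$ is an integral combination of products of $n$ factors $g-1$ with $g\in F(e)$. Each $\rho(g)-1$ is upper triangular with diagonal entries in $\mathfrak m$. In the expansion of an entry of a product of $n$ such matrices, each term has at most $j$ off-diagonal factors. So $\kappa(y)\in\mathfrak m^{n-j}\Omega\cap Y=\mathfrak m^{n-j}Y$.
\end{proof}

We can now prove Proposition~\ref{families}:

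\begin{proof}
Let $1\leq j\leq c$ and use the notation above for this $j$. By \eqref{equivariance}, the group $B:=\kappa(W\cap R_j)$ is a $\Sigma$-submodule of $Y$. By Lemma~\ref{noetherian}(1), it is generated over $\Sigma$ by $\kappa(U_j)$ for a finite set $U_j\subset W\cap R_j$. As $\Sigma$ is spanned by the $\sigma_a$, the elements $\theta(u)$ with $u\in U_j$ and $\theta\in\Theta$ generate $W\cap R_j$ modulo $W\cap R_{j+1}$.

Set $U:=U_1\cup\dots\cup U_c$ and let $V$ be as in the proposition. Then the elements $\theta(u)$ with $u\in U$ and $\theta\in\Theta$ generate $W\cap R$ modulo $W\cap R_{c+1}$. The identity
\begin{equation*}
\theta'(\Delta_\theta(u))=\Delta_{\theta'\theta}(u)\Delta_{\theta'}(u)^{-1}
\end{equation*}
shows that $\Theta$ maps $V$ into itself. So $\Theta$ acts on $R/VR_{c+1}$. In this quotient, the image of $W\cap R$ is generated by the image of $U$, which is fixed pointwise by $\Theta$. Hence
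\begin{equation}\label{differences}
\Delta_\theta(y)\in V^+:=W\cap VR_{c+1}\quad\text{for all }y\in W\cap R\text{ and }\theta\in\Theta.
\end{equation}

Next, we claim that for each $1\leq j\leq c$ and each $n\geq 1$, there is an $n'\geq n$ with
\begin{equation}\label{step}
W\cap R_j\cap D_{n'}\subset V^+\cdot(W\cap R_{j+1}\cap D_n).
\end{equation}
The Artin--Rees lemma for the submodule $B$ of the Noetherian $\Sigma$-module $Y$ gives a $t$ with $B\cap\mathfrak s^tY\subset\mathfrak s^nB$. By Lemma~\ref{noetherian}(2), there is an $n'\geq\max\{n,j\}$ with $\mathfrak m^{n'-j}Y\subset\mathfrak s^tY$. So Lemma~\ref{comparison} gives
\begin{equation*}
\kappa(W\cap R_j\cap D_{n'})\subset\mathfrak s^nB.
\end{equation*}
As an abelian group, $\mathfrak s^nB$ is generated by the elements
\begin{equation*}
(\sigma_{a_1}-1)\cdots(\sigma_{a_n}-1)\kappa(y)=\kappa\bigl(\Delta_{\theta_{a_1}}\circ\dots\circ\Delta_{\theta_{a_n}}(y)\bigr)
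\end{equation*}
with $a_1,\dots,a_n\in J$ and $y\in W\cap R_j$. The argument of $\kappa$ on the right lies in $V^+\cap R_j\cap D_n$ by \eqref{depth} and \eqref{differences}. So for each $g\in W\cap R_j\cap D_{n'}$, there is an $h\in V^+\cap R_j\cap D_n$ with $\kappa(h)=\kappa(g)$. Then $h^{-1}g\in W\cap R_{j+1}\cap D_n$, which proves \eqref{step}.

Finally, set $n_{c+1}:=2$. For $j=c,\dots,1$ in turn, let $n_j$ be the number $n'$ given by \eqref{step} for $n=n_{j+1}$. As $D_{n_1}\subset D_2=R_1$, applying \eqref{step} for $j=1,\dots,c$ yields
\begin{equation*}
W\cap D_{n_1}\subset V^+\cdot(W\cap R_{c+1})\subset VR_{c+1}.\qedhere
\end{equation*}
\end{proof}

\subsection{Generalized words and the end of the proof}

The elements $\Delta_\theta(u)$ are values of generalized words, a notion also used in \cite[Chapter~2]{Segal}:

\begin{definition}
A \textit{generalized word of length $s$} on a group $N$ is a map $\varphi:N^k\to N$ of the form
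\begin{equation*}
\varphi(n_1,\dots,n_k)=\alpha_1(n_{i_1})^{\varepsilon_1}\cdots\alpha_s(n_{i_s})^{\varepsilon_s}
\end{equation*}
with automorphisms $\alpha_l$ of $N$ and signs $\varepsilon_l=\pm1$.
\end{definition}

We need a width bound for these maps that does not depend on the automorphisms. It follows from the classical argument for nilpotent groups, once that argument is carried out in a free nilpotent group:

\begin{lemma}\label{generalized}
There is a constant $L(r,c,s)$ with the following property. Let $N$ be nilpotent of class at most $c$ and rank at most $r$, and let $\varphi$ be a generalized word of length $s$ on $N$. Then each element of the normal closure of the image of $\varphi$ is a product of at most $L(r,c,s)$ conjugates of values of $\varphi$ and their inverses.
\end{lemma}

\begin{proof}
Discarding unused variables, we may assume $k\leq s$. Then there are only finitely many possibilities for the indices $i_l$ and the signs $\varepsilon_l$, so we may fix them. Let $E$ be the free nilpotent group of class $c$ on generators $b_{l,t}$ with $0\leq l\leq s$ and $1\leq t\leq r$. Set $E_0:=\langle b_{0,1},\dots,b_{0,r}\rangle$ and let $\beta_l:E_0\to E$ be the homomorphism with $b_{0,t}\mapsto b_{l,t}$. Define
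\begin{equation*}
\psi:E_0^k\to E,\qquad\psi(z_1,\dots,z_k):=\beta_1(z_{i_1})^{\varepsilon_1}\cdots\beta_s(z_{i_s})^{\varepsilon_s},
\end{equation*}
and let $H$ be the normal closure in $E$ of the image of $\psi$.

An element $g$ of the normal closure of the image of $\varphi$ is written using finitely many arguments and conjugating elements. These lie in a subgroup $\langle a_1,\dots,a_r\rangle$ of $N$. The homomorphism $E\to N$ with $b_{0,t}\mapsto a_t$ and $b_{l,t}\mapsto\alpha_l(a_t)$ for $l\geq 1$ sends values of $\psi$ to values of $\varphi$, and the image of $H$ contains $g$. So it suffices to show that the single group $H$ has finite diameter for the word norm defined by the $E$-conjugates of the values of $\psi$.

As a subgroup of $E$, the group $H$ is finitely generated. So it is generated by finitely many elements $h_1,\dots,h_\nu$ of the form $\psi(z_1,\dots,z_k)^y$. By Lemma~\ref{nilpotent_comm} with $X=K=H$, the norm is at most $2\nu$ on $H'$. For $\lambda\in\Z$, let $h_i(\lambda)$ be obtained from $h_i$ by replacing $z_1,\dots,z_k$ with their $\lambda$-th powers. Then $h_i(\lambda)$ has norm at most $1$, and $h_i(0)=1$ and $h_i(1)=h_i$.

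Let $\mathfrak h$ be the rational Mal'cev Lie algebra of $H$, a subalgebra of that of $E$. The logarithm induces a homomorphism $\tau:H\to\mathfrak h/[\mathfrak h,\mathfrak h]$ whose kernel contains $H'$ with finite index. So the norm is bounded on $\ker\tau$. By the Baker--Campbell--Hausdorff formula in $E$, each $p_i(\lambda):=\tau(h_i(\lambda))$ is a polynomial in $\lambda$, and $p_i(0)=0$.

Hence it remains to prove the following. Let $\Gamma$ be a finitely generated subgroup of a $\Q$-vector space, generated by the values at the integers of finitely many polynomials $p_i$ with $p_i(0)=0$. Then each element of $\Gamma$ is a signed sum of boundedly many such values. We use induction on the rank of $\Gamma$. If $\Gamma\neq0$, then some $p_i$ has degree $\delta\geq1$. Its $(\delta-1)$-th difference has the form $\lambda a+b$ with $a\neq0$. So each element of $\Z a$ is a signed sum of $2^\delta$ values. As $\Z a$ has finite index in $\Gamma\cap\Q a$, the claim holds on $\Gamma\cap\Q a$. It holds for $\Gamma/(\Gamma\cap\Q a)$ by induction, and so it holds for $\Gamma$.
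\end{proof}

We now have everything needed to prove Theorem~\ref{technical_thm3}:

\begin{proof}
Let $U,V$ and $n$ be as in Proposition~\ref{families}. The group $F/D_n$ is finitely generated and virtually nilpotent, so $w$ has some finite width $b$ in it by Theorem~\ref{segal_thm}. Let $s$ be the sum of the lengths of the elements of $U$ in the basis of $F$ and set $b':=2\sum_{u\in U}\|u\|_w$. These numbers depend only on $w,r,e$ and $c$.

Let $\pi:F\to G$ be an epimorphism with $\pi(R_{c+1})=1$ onto a group of rank at most $r$. Then $N:=\pi(R)$ is nilpotent of class at most $c$. In $F$, we have $W=B_w(b)\cdot(W\cap D_n)$. So Proposition~\ref{families} gives
\begin{equation*}
w(G)=\pi(W)\subset B_w(b)\cdot\pi(V).
\end{equation*}

An element $\theta\in\Theta$ is given by an arbitrary tuple $(n_1,\dots,n_r)\in R^r$ via $\theta(x_i)=n_ix_i$. By \eqref{cocycle}, the element $\Delta_\theta(u)$ is a product of conjugates of the $n_i^{\pm1}$. There is one factor for each letter of $u$, and the conjugating elements depend only on $u$. Hence
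\begin{equation*}
\pi(\Delta_\theta(u))=\varphi_u(\pi(n_1),\dots,\pi(n_r))
\end{equation*}
for a generalized word $\varphi_u$ on $N$. All values of $\varphi_u$ arise in this way, and they lie in $B_w(2\|u\|_w)$ because $\|\theta(u)\|_w\leq\|u\|_w$.

Let $\varphi$ be the product of the $\varphi_u$ for $u\in U$, taken in disjoint sets of variables. It is a generalized word of length $s$ with values in $B_w(b')$. As each $\varphi_u$ takes the value $1$, the normal closure in $N$ of the image of $\varphi$ is $\pi(V)$. So Lemma~\ref{generalized} gives $\pi(V)\subset B_w(b'L(r,c,s))$. Setting $L_3:=b+b'L(r,c,s)$ finishes the proof.
\end{proof}

\section{Closing remarks}

The hypothesis of finite rank cannot be relaxed to finiteness of the rank at each prime separately. For an odd prime $p$, let $G_p$ be the free group of class $2$ and exponent $p$ on $p$ generators. Then $G_p'$ is the exterior square of $\mathbb F_p^p$, and commutators correspond to decomposable elements. So the commutator word has width $(p-1)/2$ in $G_p$. The restricted direct product of the $G_p$ is therefore a nilpotent group with finite Sylow subgroups that is not verbally elliptic.

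Our proof gives no explicit value for $f(w,r)$, since Lemma~\ref{compactness} and Proposition~\ref{families} rest on compactness and on the Noetherian property. It would be interesting to know whether $f(w,r)$ can be chosen polynomial in $r$ for each fixed $w$. Also, the rank is used in an essential way in Lemma~\ref{generalized}. So the method does not address Kargapolov's question whether the commutator word has finite width in every finitely generated soluble group.

\end{document}
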